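\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\image}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the number of non-bent components of quadratic APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Little is known about the Walsh spectra that a quadratic APN function on $\F_2^n$ can have when $n$ is even. B\'en\'eteau, Goluboff, K\"olsch and Vaghasiya showed that such a function has at least $\frac{11}{8}2^{n/2}-1$ non-trivial non-bent components. We prove that $2^{n/2}$ is not the right order of magnitude: there are at least $c\,n\,2^{n/2}$ such components, for an absolute constant $c>0$. The proof shows that a function with fewer would have an additively structured set of components of large amplitude, and that this is impossible for alternating forms with disjoint radicals. We also prove the explicit bound $2^{n/2+1}+1$ for $n\geq 6$, and we show that at least $n+1$ components are semi-bent. As consequences, we exclude several Walsh spectra in dimensions $8$ and $10$ and confirm a conjecture of Gorodilova on the degree of the ortho-derivative.
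\end{abstract}

\section{Introduction and Notations}

The resistance of an S-box to differential attacks is governed by its derivatives, and its resistance to linear attacks by its Walsh transform. It is a basic question how far optimal behavior in the first respect restricts the second. We study this question for quadratic functions in even dimension. General background can be found in~\cite{carlet}.

\begin{definition}[APN function]
A function $F\colon\F_2^n\to\F_2^n$ is \emph{almost perfect nonlinear} (APN) if the equation $F(x)+F(x+a)=c$ has at most two solutions for all $a\neq0$ and all $c$.
\end{definition}

We write $\langle\cdot,\cdot\rangle$ for the dot product. The \emph{components} of $F\colon\F_2^n\to\F_2^r$ are the Boolean functions $F_b(x)=\langle b,F(x)\rangle$ with $b\in\F_2^r$, and $F$ is \emph{quadratic} if they all have algebraic degree at most $2$. In this case
\[B(x,y)=F(x+y)+F(x)+F(y)+F(0)\]
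is an alternating bilinear map. We define $n\times n$ matrices $M_b$, subspaces $V_b$ and integers $l_b$ by
\[\langle M_bx,y\rangle=\langle b,B(x,y)\rangle,\qquad V_b=\ker M_b,\qquad l_b=\dim V_b.\]
Each $M_b$ is symmetric with zero diagonal, and the map $b\mapsto M_b$ is linear. In particular $\image(M_b)=V_b^\perp$ and $l_b\equiv n\pmod 2$. The Walsh coefficients $\sum_x(-1)^{F_b(x)+\langle a,x\rangle}$ of $F_b$ lie in $\{0,\pm2^{(n+l_b)/2}\}$. Unless stated otherwise, $n=2m$ is even and at least $4$.

\begin{definition}[Amplitudes]
Let $F$ be quadratic. The \emph{amplitude} of $F_b$ is $2^{(n+l_b)/2}$. The component $F_b$ is \emph{bent} if $l_b=0$ and \emph{semi-bent} if $l_b=2$. We put
\[N_F=\{b\neq0\colon l_b>0\},\qquad Z_F=N_F\cup\{0\}.\]
As in~\cite{BGKV}, we say that $F$ has \emph{amplitude distribution} $[0^{k_0},2^{k_2},4^{k_4},\dots]$ if exactly $k_i$ nonzero vectors $b$ satisfy $l_b=i$.
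\end{definition}

Suppose that $F$ is quadratic and APN. For $x\neq0$ the linear map $B(x,\cdot)$ has kernel $\{0,x\}$, so its image is a hyperplane. Hence there is exactly one nonzero $b$ with $M_bx=0$. This vector is denoted by $\pi_F(x)$, and the map $\pi_F$, with $\pi_F(0)=0$, is the \emph{ortho-derivative} of $F$~\cite{CCP22}. We have thus recovered the following result of B\'en\'eteau, Goluboff, K\"olsch and Vaghasiya, which builds on work of Kyureghyan~\cite{kyureghyan}.

\begin{theorem}[{\cite[Section II]{BGKV}}]\label{thm:partition}
Let $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function. Every nonzero vector lies in exactly one of the spaces $V_b$ with $b\in N_F$. In particular, $V_b\cap V_{b'}=\{0\}$ for distinct nonzero $b,b'$, and
\begin{equation}\label{eq:packing}
\sum_{b\in N_F}(2^{l_b}-1)=2^n-1.
\end{equation}
\end{theorem}

Equation~\eqref{eq:packing} gives $|N_F|\leq(2^n-1)/3$, with equality for $x\mapsto x^3$. Lower bounds are harder to obtain. Every function from $\F_2^n$ to itself has at least $2^{n/2}-1$ non-trivial non-bent components~\cite{PPMB}, and quadratic APN functions do not attain this value~\cite{MZTZ}. Using the theory of blocking sets, it was proved in~\cite{BGKV} that
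\begin{equation}\label{eq:old}
|N_F|\geq 2^{n/2}+2^{n/2-2}+2^{n/2-3}-1
\end{equation}
for all quadratic APN functions with $n\geq6$. To our knowledge, this is the best general bound so far. The same paper shows that at most one non-trivial component has amplitude above $2^{3n/4}$, and that for $n\geq 8$ some non-bent component has amplitude below $2^{3n/4}$. For recent bounds on the largest Walsh coefficients of arbitrary APN functions, see~\cite{BK}.

\subsection{Our contributions and structure of the paper}

Our main result (Theorem~\ref{thm:main}) improves the order of magnitude in~\eqref{eq:old}. There is an absolute constant $c>0$ such that every quadratic APN function in even dimension satisfies
\[|N_F|\geq c\,n\,2^{n/2}.\]

In Section~\ref{s:rm}, we view $Z_F$ as a Reed--Muller codeword. This answers a question from~\cite{BGKV} on general quadratic functions (Theorem~\ref{thm:general}). For APN functions with $n\geq6$ it leads to the explicit bound $|N_F|\geq2^{n/2+1}+1$ (Theorem~\ref{thm:explicit}), which is sharp for $n=6$. Since our constant $c$ is very small, this is the bound to use in small dimensions.

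In Section~\ref{s:semibent}, we prove that every quadratic APN function has at least $n+1$ semi-bent components (Theorem~\ref{thm:semibent}). So the smallest non-bent amplitude is always exactly $2^{n/2+1}$. The same argument determines the degree of every component of $\pi_F$ (Corollary~\ref{cor:gorodilova}).

Sections~\ref{s:affine} and~\ref{s:combine} contain the proof of the main result. We first show that components of amplitude close to $2^{3n/4}$ cannot be dense in an affine subspace of dimension much larger than $n/4$ (Theorem~\ref{thm:affine}). We then show that if $|N_F|$ is small, they are dense in an affine subspace of dimension about $n/2$. Section~\ref{s:combine} ends with the consequences of our results in dimensions $8$ and $10$.

We do not determine the true minimum of $|N_F|$. In all examples that we know of, $|N_F|\geq2^{n-2}+1$. We return to this gap in the open problems at the end.

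\section{Reed--Muller codewords associated to quadratic functions}\label{s:rm}

The \emph{weight} of a Boolean function is the size of its support. We use two standard facts, see~\cite[Chapter 13]{MS}.

\begin{lemma}\label{lem:rm}
Let $f\colon\F_2^r\to\F_2$ have degree at most $d$.
\begin{enumerate}[(i)]
\item The sum of $f$ over any affine subspace of dimension greater than $d$ is $0$.
\item If $f\neq0$, then $f$ has weight at least $2^{r-d}$.
\end{enumerate}
\end{lemma}

\subsection{General case}

It is shown in~\cite[Section III]{BGKV} that $N_F$ meets every subspace of dimension greater than $n/2$ in an odd number of points. We need this in the following form, which is the classical description of singular alternating matrices by the Pfaffian.

\begin{proposition}\label{prop:degree}
Let $n=2m$ and let $F\colon\F_2^n\to\F_2^r$ be quadratic. The indicator function of $Z_F$ has degree at most $m$.
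\end{proposition}
\begin{proof}
We have $b\in Z_F$ if and only if $M_b$ is singular, so the indicator function is $1+\Pf(M_b)$. The Pfaffian has degree $m$ in the entries of $M_b$, and these are linear in $b$.
\end{proof}

Functions of weight less than twice the minimum were classified by Kasami and Tokura.

\begin{theorem}[\cite{KT}, see also {\cite[Chapter 15]{MS}}]\label{thm:kt}
Let $2\leq d\leq r$, and let $f\colon\F_2^r\to\F_2$ be a nonzero function of degree at most $d$ and weight less than $2^{r-d+1}$. After an invertible affine change of variables, $f$ is one of
\begin{enumerate}[(a)]
\item $x_1\cdots x_{d-2}(x_{d-1}x_d+\dots+x_{d+2\mu-3}x_{d+2\mu-2})$ with $2\leq2\mu\leq r-d+2$,
\item $x_1\cdots x_{d-\mu}(x_{d-\mu+1}\cdots x_d+x_{d+1}\cdots x_{d+\mu})$ with $3\leq\mu\leq\min(d,r-d)$.
\end{enumerate}
In both cases the weight of $f$ is $2^{r-d+1}-2^{r-d+1-\mu}$.
\end{theorem}

\begin{theorem}\label{thm:general}
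Let $n=2m\geq4$ and $r>m$, and let $F\colon\F_2^n\to\F_2^r$ be quadratic. Then either $|N_F|=2^{r-m}-1$ or $|N_F|\geq2^{r-m}+2^{r-m-1}-1$.
\end{theorem}
\begin{proof}
If $|Z_F|\geq2^{r-m+1}$, there is nothing to prove. Otherwise apply Theorem~\ref{thm:kt} with $d=m$ to the indicator function of $Z_F$, and distinguish between $\mu=1$ and $\mu\geq2$.
\end{proof}

The last open problem in~\cite{BGKV} asks whether $|N_F|=2^{r-m}+2^{r-m-2}+2^{r-m-3}-1$ is possible. By Theorem~\ref{thm:general}, it is not. Our bound is attained by $x^3$ on $\F_{16}$, and by the functions $\F_2^8\to\F_2^6$ with $58$ bent components that appear in~\cite{BLLPR}.

\subsection{The case of quadratic APN functions}

We collect three consequences of Theorem~\ref{thm:partition}. The first is known~\cite{MZTZ,KP}, and the second is a standard fact on vector space partitions. The third sharpens the dimension bound $l_b+l_{b'}\leq n$ of~\cite{BGKV}.

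\begin{lemma}\label{lem:basic}
Let $n\geq 4$ be even and let $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function. Then
\begin{enumerate}[(i)]
\item $|N_F|\equiv1\pmod4$,
\item $|N_F|\geq2^{l_b}+1$ for every $b\in N_F$,
\item $l_b+l_{b'}+l_{b+b'}\leq n$ for all distinct nonzero $b,b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
\leavevmode
\begin{enumerate}[(i)]
\item Reduce~\eqref{eq:packing} modulo $4$.
\item Proposition~\ref{prop:degree} and Lemma~\ref{lem:rm}(ii) give $|N_F|\geq2^m-1>1$, so $l_b<n$. The $2^{l_b}(2^{n-l_b}-1)$ vectors outside $V_b$ are covered by the other members of the partition, and each of these has at most $2^{n-l_b}-1$ nonzero vectors.
\item For $z\in V_{b+b'}$ we have $M_bz=M_{b'}z\in V_b^\perp\cap V_{b'}^\perp=(V_b\oplus V_{b'})^\perp$. This space has dimension $n-l_b-l_{b'}$. The map $M_b$ is injective on $V_{b+b'}$ because $V_b\cap V_{b+b'}=\{0\}$.\qedhere
\end{enumerate}
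\end{proof}

\begin{theorem}\label{thm:explicit}
Let $n\geq6$ be even and let $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function. Then $|N_F|\geq2^{n/2+1}+1$.
\end{theorem}
\begin{proof}
Assume that $|N_F|\leq2^{m+1}$. By Lemma~\ref{lem:basic}(ii), $l_b\leq m$ for all $b\in N_F$. If $m$ is odd, then $l_b\leq m-1$, and~\eqref{eq:packing} gives the false inequality $2^n-1\leq2^{m+1}(2^{m-1}-1)$. So $m$ is even and $m\geq4$.

By Lemma~\ref{lem:basic}(i) we have $|Z_F|\equiv2\pmod4$, and therefore $|Z_F|<2^{m+1}$. Apply Theorem~\ref{thm:kt} with $r=2m$ and $d=m$. The congruence forces $\mu=m$, which is only possible in case (b). Hence $Z_F$ is the symmetric difference of two affine subspaces $A_1,A_2$ of dimension $m$ that meet in a single point $p$, and $|N_F|=2^{m+1}-3$. We may assume that $0\in A_1$.

Let $H=\{b\in N_F\colon l_b=m\}$. From~\eqref{eq:packing} we get
\[2^{2m}-1\leq|H|(2^m-1)+(2^{m+1}-3-|H|)(2^{m-2}-1),\]
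which rearranges to
\begin{equation}\label{eq:Hlarge}
3|H|\geq2^{m+1}+11-2^{4-m}\geq2^{m+1}+10.
\end{equation}

If $b,b'\in H$ are distinct, then $b+b'\notin Z_F$ by Lemma~\ref{lem:basic}(iii). If both lie in the linear space $A_1$, this forces $b+b'=p$. Thus $|H\cap A_1|\leq2$.

For $b\in H$, let $g_b(v)$ be $1$ plus the Pfaffian of the restriction of the form $\langle M_vx,y\rangle$ to $V_b$. This is a function of degree at most $m/2$ in $v$, and $g_b(b)=1$. For $b'\in H\setminus\{b\}$, the space $V_b$ is a complement of the radical $V_{b'}$, so $g_b(b')=0$. The functions $g_b$ with $b\in H\cap A_2$ are therefore linearly independent on $A_2$, and
\[|H\cap A_2|\leq\sum_{i=0}^{m/2}\binom mi=2^{m-1}+\frac12\binom{m}{m/2}\leq\frac{2^{m+1}+1}{3}.\]
The last step is an equality for $m=4$, and it follows from $\binom{m}{m/2}\leq\frac{5}{16}2^m$ for $m\geq6$. Altogether $3|H|\leq2^{m+1}+7$, contradicting~\eqref{eq:Hlarge}.
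\end{proof}

For $n=6$ the bound is attained by the functions with amplitude distribution $[0^{46},2^{16},4^1]$, see~\cite{BGKV}.

\section{Semi-bent components and the ortho-derivative}\label{s:semibent}

Let $F$ be a quadratic APN function and put $S_F=\{b\neq0\colon l_b=2\}$. For $b\in S_F$ write $V_b=\{0,x,y,x+y\}$ and set $w_b=B(x,y)$, which does not depend on the choice of basis. For $c\neq0$ let
\[X_c=\{x\neq0\colon\langle\pi_F(x),c\rangle=0\}=\{x\neq0\colon c\in\image B(x,\cdot)\}.\]
The numbers $|X_c|/3$ are the exclude multiplicities studied by Mihaila and Thornburgh, who proved that they are odd~\cite{MT}. We include the short argument for this. The new step is to sum $F$ over $X_c$ in two ways.

\begin{theorem}\label{thm:semibent}
Let $n\geq4$ be even and let $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function. Then
\[\sum_{b\in S_F}w_b=0\qquad\text{and}\qquad\sum_{b\in S_F}\langle b,c\rangle\,w_b=c\quad\text{for all }c\in\F_2^n.\]
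In particular, $S_F$ spans $\F_2^n$, and $F$ has at least $n+1$ semi-bent components.
\end{theorem}
\begin{proof}
We may assume that $F(0)=0$. The sum of $F$ over $V_b$ is $w_b$ if $l_b=2$. The sum of $F$ over a subspace of dimension at least $3$ is $0$, by Lemma~\ref{lem:rm}(i). Summing $F$ over $\F_2^n$ and using Theorem~\ref{thm:partition} gives the first identity.

Let $c\neq0$. The set $X_c$ is the disjoint union of the sets $V_b\setminus\{0\}$ with $b\in N_F\cap c^\perp$. Together with the first identity, this shows that
\[\sum_{x\in X_c}F(x)=\sum_{b\in S_F\cap c^\perp}w_b=\sum_{b\in S_F}\langle b,c\rangle\,w_b.\]
Since $n-1>m$, Proposition~\ref{prop:degree} and Lemma~\ref{lem:rm}(i) show that $|N_F\cap c^\perp|$ is odd. Hence $|X_c|$ is odd.

On the other hand, for $x\in X_c$ the equation $B(x,y)=c$ has exactly two solutions $y$ and $x+y$. The triple $\{x,y,x+y\}$ lies in $X_c$, and each of its elements gives rise to the same triple. So $X_c$ is a disjoint union of an odd number of such triples. The sum of $F$ over each of them is $B(x,y)=c$, and therefore
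\begin{equation}\label{eq:sumXc}
\sum_{x\in X_c}F(x)=c.
\end{equation}
This proves the second identity. It shows that no nonzero $c$ is orthogonal to $S_F$, and that the vectors $w_b$ span $\F_2^n$. As they also sum to zero, there are at least $n+1$ of them.
\end{proof}

In particular, the partition in Theorem~\ref{thm:partition} is never a $t$-spread with $t>2$. The case $t=n/2$ was settled in~\cite{BGKV}. We also obtain the following statement, which was conjectured by Gorodilova~\cite{gorodilova}.

\begin{corollary}\label{cor:gorodilova}
Let $n\geq4$ be even or odd, and let $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function. Then every non-trivial component of $\pi_F$ has degree exactly $n-2$.
\end{corollary}
\begin{proof}
Couvreur, Canteaut and Perrin~\cite{CCP24} proved that $\pi_F$ has degree at most $n-2$. For the lower bound, assume $F(0)=0$ and let $c\neq0$. If $n$ is odd, then every $M_b$ is singular, so $\pi_F$ is a permutation and $|X_c|=2^{n-1}-1$ is odd. Thus~\eqref{eq:sumXc} holds for both parities of $n$. Since $\sum_xF(x)=0$, we obtain $\sum_x\langle\pi_F(x),c\rangle F(x)=c\neq0$. If $\langle\pi_F(x),c\rangle$ had degree at most $n-3$, this sum would vanish by Lemma~\ref{lem:rm}(i).
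\end{proof}

\section{Components of large amplitude in affine subspaces}\label{s:affine}

In the proof of Theorem~\ref{thm:explicit} we saw that the vectors $b$ with $l_b=m$ fill at most about half of an affine subspace of dimension $m$. We now replace one half by an exponentially small proportion, and we allow $l_b$ to be somewhat smaller than $m$.

We use the linear relation between the slice rank and the analytic rank of a trilinear form. It is due to Adiprasito, Kazhdan and Ziegler~\cite{AKZ} and to Cohen and Moshkovitz~\cite{CM}. We quote the version of Lampert.

\begin{theorem}[{\cite{lampert}}]\label{thm:slice}
Let $U$ be a finite vector space over $\F_2$, and let $\beta\colon U\times U\to\F_2^n$ be a bilinear map with at least $2^{-s}|U|^2$ zeros. Then the trilinear form $\langle\beta(v,v'),y\rangle$ is a sum of at most $5s+4\log_2(s+1)+29$ terms, each of which is a linear form in one of $v,v',y$ times a bilinear form in the other two.
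\end{theorem}

\begin{lemma}\label{lem:quadratic}
Let $s\geq1$, and let $Q\colon U\to\F_2^n$ be a quadratic function with $Q(0)=0$. Suppose that $Q(v)=Q(v')=Q(v+v')=0$ for at least $2^{-s}|U|^2$ pairs $(v,v')$. Then there are subspaces $U_1\leq U$ and $Y\leq\F_2^n$ with
\[Q(U_1)\subseteq Y\qquad\text{and}\qquad\codim U_1+\dim Y\leq42s.\]
\end{lemma}
\begin{proof}
The bilinear map $\beta(v,v')=Q(v+v')+Q(v)+Q(v')$ vanishes on all the given pairs. Since $s\geq1$, Theorem~\ref{thm:slice} gives a decomposition with at most $38s$ terms. Let $U_0\leq U$ be the common kernel of the linear forms in $v$ or $v'$ that occur in it. Write the linear forms in $y$ that occur as $\langle z_i,y\rangle$, and let $Y_0$ be the span of the $z_i$. Then $\beta(U_0,U_0)\subseteq Y_0$ and $\codim U_0+\dim Y_0\leq38s$.

Let $D$ be the set of all $v\in U$ such that $Q(v)=0$ and $\beta(v,\cdot)$ has rank at most $s+1$. A vector $v\notin D$ is the first entry of at most $2^{-s-1}|U|$ of the given pairs, so $|D|\geq2^{-s-1}|U|$. Hence there is $v_0\in D$ with $|D\cap(v_0+U_0)|\geq2^{-s-1}|U_0|$. Put
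\[Y=Y_0+\image\beta(v_0,\cdot),\qquad U_1=\{v\in U_0\colon Q(v)\in Y\}.\]
Modulo $Y$, the function $Q$ is additive on $U_0$, so $U_1$ is a subspace. If $v\in U_0$ and $v_0+v\in D$, then $Q(v)=\beta(v_0,v)\in Y$. So $U_1$ has codimension at most $s+1$ in $U_0$, and $\codim U_1+\dim Y\leq38s+2(s+1)\leq42s$.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $n=2m$, let $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function, and let $t\geq1$ be a real number. Let $A$ be an affine subspace of $\F_2^n$ of dimension $d$. Suppose that $H\subseteq A\cap N_F$ satisfies $|H|\geq2^{d-t}$, and that $l_b\geq m-t$ for all $b\in H$. Then
\[d\leq\frac m2+3000\,t.\]
\end{theorem}

The idea is to construct a linear map $\phi$ with $\phi(v)\in V_{b_0+v}$ for many $v$, where $b_0\in H$ is fixed. Because the forms are alternating, a large part of the image of $\phi$ is totally isotropic for $M_{b_0}$. If $d$ is large, this forces some of these vectors $\phi(v)$ into $V_{b_0}$ as well, which the partition does not allow.

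\begin{proof}
Since $d\leq2m$, we may assume that $m\geq14t$. We may also assume that $d\geq t+1$, so that $|H|\geq2$. Let $U$ be the linear subspace parallel to $A$.

\medskip\noindent\textbf{Step 1: Choice of a direction and a base point.}
We have $\sum_{u\in U\setminus\{0\}}|H\cap(H+u)|=|H|(|H|-1)\geq|H|^2/2$. So there is a nonzero $u\in U$ such that $J=H\cap(H+u)$ satisfies $|J|\geq2^{d-2t-1}\geq2^{d-3t}$. By the Cauchy--Schwarz inequality, the number of triples $(b,v,v')$ with $b,\,b+v,\,b+v',\,b+v+v'\in J$ is
\[\sum_{v\in U}|J\cap(J+v)|^2\geq\frac{|J|^4}{2^d}.\]
Hence we can fix $b_0\in J$ such that at least $|J|^3/2^d\geq2^{-9t}|U|^2$ pairs $(v,v')\in U^2$ satisfy $b_0+v,\,b_0+v',\,b_0+v+v'\in J$. We call these pairs \emph{good}.

\medskip\noindent\textbf{Step 2: Construction of $\phi$.}
Lemma~\ref{lem:basic}(iii), applied to $b_0,b_0+u\in H$, gives $l_u\leq2t$. Let $W$ be a complement of $V_u$ in $\F_2^n$. As $M_u$ is injective on $W$, there is an invertible matrix $G$ with $GM_uy=y$ for all $y\in W$. For $b\in J$ put
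\[T_b=\ker(M_bGM_{b+u}).\]
Clearly $V_{b+u}\subseteq T_b$. Also $V_b\cap W\subseteq T_b$, since every $y\in V_b\cap W$ satisfies $GM_{b+u}y=GM_uy=y$. These two subspaces intersect trivially, and their dimensions are at least $m-t$ and $m-3t$. So $T_b$ has codimension at most $4t$ in $\F_2^n$.

For a good pair $(v,v')$, the space
\[V_{b_0+u}\cap T_{b_0+v}\cap T_{b_0+v'}\cap T_{b_0+v+v'}\]
has codimension at most $12t$ in $V_{b_0+u}$. It is nonzero because $l_{b_0+u}\geq m-t\geq13t$. It therefore contains a proportion of at least $2^{-12t-1}\geq2^{-13t}$ of the nonzero vectors of $V_{b_0+u}$. By averaging, we can fix a nonzero $x\in V_{b_0+u}$ that lies in this space for at least $2^{-22t}|U|^2$ good pairs. For $v\in U$ define
\[\phi(v)=GM_vx,\qquad Q(v)=M_{b_0+v}\,\phi(v).\]
Then $\phi$ is linear, $Q$ is quadratic and $Q(0)=0$. Since $M_{b_0+u}x=0$, we have $Q(v)=M_{b_0+v}GM_{b_0+v+u}x$. So $Q(v)=0$ whenever $b_0+v\in J$ and $x\in T_{b_0+v}$. Lemma~\ref{lem:quadratic} with $s=22t$ now gives subspaces $U_1\leq U$ and $Y\leq\F_2^n$ with
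\begin{equation}\label{eq:U1}
Q(U_1)\subseteq Y,\qquad\codim U_1+\dim Y\leq924t.
\end{equation}

\medskip\noindent\textbf{Step 3: A totally isotropic subspace.}
Let $U_2=\{v\in U_1\colon\phi(v)\in Y^\perp\}$, and let $v,v'\in U_2$. Both $Q(v)$ and
\[Q(v+v')+Q(v)+Q(v')=M_v\phi(v')+M_{v'}\phi(v)\]
lie in $Y$. Therefore
\begin{align*}
0&=\langle M_{b_0}\phi(v)+M_v\phi(v),\phi(v')\rangle+\langle M_v\phi(v')+M_{v'}\phi(v),\phi(v)\rangle\\
&=\langle M_{b_0}\phi(v),\phi(v')\rangle,
\end{align*}
because $M_v$ is symmetric and $M_{v'}$ is alternating. Now $M_{b_0}$ induces a nondegenerate alternating form on $\F_2^n/V_{b_0}$, a space of dimension at most $m+t$. The image of $\phi(U_2)$ in this space is totally isotropic, so its dimension is at most $(m+t)/2$. Hence $U_3=\{v\in U_2\colon\phi(v)\in V_{b_0}\}$ satisfies
\begin{equation}\label{eq:U3}
\dim U_3\geq d-\codim U_1-\dim Y-\frac{m+t}{2}.
\end{equation}

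\medskip\noindent\textbf{Step 4: The zeros of $Q$ in $U_3$.}
Let $v\in U_3$ with $Q(v)=0$. Then $\phi(v)\in V_{b_0}\cap V_v$. If $v\notin\{0,b_0\}$, Theorem~\ref{thm:partition} gives $\phi(v)=0$. As $G$ is invertible, this means $M_vx=0$, so $v=\pi_F(x)$. Thus $Q$ has at most three zeros in $U_3$.

On the other hand, $Q(U_3)\subseteq Y$, so the zeros of $Q$ in $U_3$ are the common zeros of $\dim Y$ quadratic Boolean functions. Their indicator function has degree at most $2\dim Y$, and it is nonzero since $Q(0)=0$. By Lemma~\ref{lem:rm}(ii), there are at least $2^{\dim U_3-2\dim Y}$ zeros. It follows that $\dim U_3\leq2\dim Y+1$. With~\eqref{eq:U1} and~\eqref{eq:U3} we conclude that
\[d\leq\frac{m+t}{2}+\codim U_1+3\dim Y+1\leq\frac m2+3000\,t.\qedhere\]
\end{proof}

\section{Combining Reed--Muller codewords and vector space partitions}\label{s:combine}

\subsection{Additive structure in codewords of small weight}

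For $H\subseteq\F_2^n$ put $\widehat H(a)=\sum_{b\in H}(-1)^{\langle a,b\rangle}$. The \emph{additive energy} of $H$ is
\[E(H)=|\{(b_1,b_2,b_3,b_4)\in H^4\colon b_1+b_2+b_3+b_4=0\}|=2^{-n}\sum_{a\in\F_2^n}\widehat H(a)^4.\]
Clearly $E(H)\leq|H|^3$. The next result shows that every large subset of a Reed--Muller codeword of small weight has large energy.

\begin{proposition}\label{prop:energy}
Let $n=2m\geq4$. Let $Z\subseteq\F_2^n$ be a nonempty set whose indicator function has degree at most $m$, and write $|Z|=K2^m$. Then every $H\subseteq Z$ satisfies
\[E(H)\geq e^{-16K}\,\frac{|H|^4}{|Z|}.\]
\end{proposition}
\begin{proof}
Fix $b\in Z$, and let $U$ be a subspace of dimension $m+2$. Apply Lemma~\ref{lem:rm}(i) to the indicator function of $Z$ and to its products with the coordinate functions. This shows that $Z\cap(b+U)$ has an even number of elements and that their sum is $0$. So the nonzero vectors of $(Z+b)\cap U$ are odd in number and sum to $0$.

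Among these vectors, choose a smallest set $\{v_1,\dots,v_j\}$ of odd size with sum $0$. Then $j\geq3$. No nonempty proper subset has sum $0$, since its complement would have sum $0$ as well, and one of the two has odd size. So $v_1,\dots,v_j$ span a space of dimension $j-1$.

Now let $U$ be uniformly random. A fixed space of dimension $j-1$ is contained in $U$ with probability at most $2^{(2-m)(j-1)}$. Let $R_j(b)$ be the number of ordered $j$-tuples of elements of $Z$ with sum $b$. For odd $j$, the set $Z+b$ has at most $R_j(b)/j!$ subsets of size $j$ with sum $0$. We have seen that every $U$ contains such a subset of rank $j-1$ for some odd $j\geq3$. The union bound gives
\begin{equation}\label{eq:union}
1\leq\sum_{j\geq3}\frac{R_j(b)}{j!}\,2^{(2-m)(j-1)}.
\end{equation}
For $j\geq3$, Fourier inversion, the bound $|\widehat Z(a)|\leq|Z|$ and H\"older's inequality yield
\[\sum_{b\in H}R_j(b)=2^{-n}\sum_a\widehat H(a)\widehat Z(a)^j\leq|Z|^{j-3}E(H)^{1/4}E(Z)^{3/4}\leq\bigl(E(H)|Z|\bigr)^{1/4}|Z|^{j-1}.\]
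Summing~\eqref{eq:union} over $b\in H$, we obtain
\[|H|\leq\bigl(E(H)|Z|\bigr)^{1/4}\sum_{j\geq3}\frac{(4K)^{j-1}}{j!}\leq\bigl(E(H)|Z|\bigr)^{1/4}e^{4K}.\qedhere\]
\end{proof}

To pass from energy to subspaces, we combine the Balog--Szemer\'edi--Gowers theorem with the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao.

\begin{theorem}[{\cite[Section 2.5]{TV} and \cite{GGMT}}]\label{thm:pfr}
There is an absolute constant $C\geq1$ with the following property. If $L\geq2$ and $H\subseteq\F_2^n$ is a nonempty set with $E(H)\geq|H|^3/L$, then there is an affine subspace $A$ with $|A|\leq|H|$ and $|A\cap H|\geq L^{-C}|H|$.
\end{theorem}
\begin{proof}
The Balog--Szemer\'edi--Gowers theorem gives a set $H'\subseteq H$ with $|H'|\geq L^{-C'}|H|$ and $|H'+H'|\leq L^{C'}|H'|$, where $C'$ is an absolute constant. By~\cite{GGMT}, a set $H'\subseteq\F_2^n$ with $|H'+H'|\leq\kappa|H'|$ is covered by at most $2\kappa^{12}$ cosets of a subspace of size at most $|H'|$. Let $A$ be a coset that contains the most points of $H'$.
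\end{proof}

\subsection{The main bound}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every even $n\geq4$, every quadratic APN function $F\colon\F_2^n\to\F_2^n$ satisfies
\[|N_F|\geq c\,n\,2^{n/2}.\]
Equivalently, $F$ has at most $2^n-1-c\,n\,2^{n/2}$ bent components.
\end{theorem}
\begin{proof}
Write $|Z_F|=K2^m$. By Proposition~\ref{prop:degree} and Lemma~\ref{lem:rm}(ii), $K\geq1$. Let
\[H=\Bigl\{b\in N_F\colon2^{l_b}\geq\frac{2^m}{2K}\Bigr\}.\]
By~\eqref{eq:packing} we have $\sum_{b\in N_F}2^{l_b}\geq2^n$. The vectors $b\in N_F\setminus H$ contribute at most $K2^m\cdot2^m/(2K)=2^{n-1}$ to this sum. Each $b\in H$ contributes at most $K2^m$, by Lemma~\ref{lem:basic}(ii). Hence $|H|\geq2^m/(2K)$. Proposition~\ref{prop:energy}, applied to $Z_F$, now gives
\[E(H)\geq\frac{e^{-16K}}{2K^2}\,|H|^3\geq2^{-26K}|H|^3.\]

Put $t=26CK$, where $C$ is the constant from Theorem~\ref{thm:pfr}. That theorem provides an affine subspace $A$, of dimension $d$ say, with
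\[|A\cap H|\geq2^{-t}|H|\geq2^{d-t}.\]
Since $2K\leq2^t$, we have $l_b\geq m-t$ for all $b\in H$, and also $|H|\geq2^{m-t}$. The latter implies $2^d\geq|A\cap H|\geq2^{m-2t}$. Applying Theorem~\ref{thm:affine} to $A\cap H$, we find
\[m-2t\leq d\leq\frac m2+3000\,t.\]
So $26CK=t\geq m/6004$. As $|N_F|\geq|Z_F|/2=K2^{m-1}$, the theorem follows.
\end{proof}

\begin{remark}
It is shown in~\cite{BGKV} that a quadratic function that is CCZ-equivalent to a permutation satisfies $|N_F|\geq3(2^{n/2}-1)$. By Theorem~\ref{thm:main}, every quadratic APN function satisfies this inequality once $n$ is large enough.
\end{remark}

\subsection{The cases of small dimensions}

For $n=8$, it is proved in~\cite{BGKV} that the amplitude distribution of a quadratic APN function is $[0^{190},2^{64},6^1]$ or $[0^{238-4i},2^{5i},4^{17-i}]$ with $1\leq i\leq17$. The cases $1\leq i\leq12$ are posed there as an open problem, with special attention to $i=1$. In this family $|N_F|=17+4i$, while Theorem~\ref{thm:explicit} gives $|N_F|\geq33$.

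For $n=10$, the list in~\cite{BGKV} includes $[0^{702+4i},2^{320-5i},4^i,6^1]$ for $0\leq i\leq64$. Here Theorem~\ref{thm:semibent} gives $320-5i\geq11$. We conclude:

\begin{corollary}\label{cor:small}
No quadratic APN function has one of the following amplitude distributions:
\begin{itemize}
\item $[0^{238-4i},2^{5i},4^{17-i}]$ with $1\leq i\leq3$, in dimension $8$,
\item $[0^{702+4i},2^{320-5i},4^i,6^1]$ with $62\leq i\leq64$, in dimension $10$.
\end{itemize}
\end{corollary}

\section{Open Problems}

We have shown that $|N_F|/2^{n/2}$ grows at least linearly in $n$. This is still far from the known examples. Quadratic APN functions with a component of amplitude $2^{n-1}$ exist for $n=4,6,8$, and they have $|N_F|=2^{n-2}+1$~\cite{BLP}. We know of no function with a smaller value.

\begin{openproblem}
Does $|N_F|\geq2^{n-2}+1$ hold for every quadratic APN function in even dimension $n\geq4$?
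\end{openproblem}

The only loss in the proof of Theorem~\ref{thm:main} that is not polynomial in $K$ is the factor $e^{-16K}$ in Proposition~\ref{prop:energy}. With a polynomial factor in its place, we could take $t=O(\log(2K))$, and the same proof would give $|N_F|\geq2^{(1/2+\varepsilon)n}$ for some $\varepsilon>0$ and all large even $n$. This leads to a question about Reed--Muller codes alone.

\begin{openproblem}
Does Proposition~\ref{prop:energy} remain true with $e^{-16K}$ replaced by $(2K)^{-C}$, for an absolute constant $C$?
\end{openproblem}

Finally, the bound $n+1$ in Theorem~\ref{thm:semibent} is attained for $n=4$, but we expect it to be weak for large $n$.

\begin{openproblem}
Must the number of semi-bent components of a quadratic APN function in even dimension grow exponentially with $n$?
\end{openproblem}

\end{document}
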